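# A Logarithmic Equation of State for Wave Turbulence in a 2D Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonequilibrium equation of state ties the amplitude of a turbulent cascade to its flux. We derive this relation for a two-dimensional condensate from the isotropic kinetic equation for its Bogoliubov excitations, driven at long wavelengths and absorbed above a wavenumber $k_D$. We prove that, deep in the inertial range and for large mode occupations, the time-averaged momentum distribution is $n_k\simeq C_B\,k^{-2}[(\hbar\epsilon/\zeta^2)\ln(k_D/k)]^{1/2}$. Here $\epsilon$ is the energy flux per particle, $\zeta$ is the interaction energy, and $C_B^2=2/[\pi^3(16\ln2-\pi^2)]$. The result is independent of the initial state and the drive profile. The proof assumes neither a spectral shape, nor stationarity, nor closeness to equilibrium.

---

A gas that is stirred at large scales and loses energy at small ones can settle into a state described by very few variables. The relation between two of them, the spectral amplitude and the energy flux, serves as an equation of state (EOS) [1]. Jiang *et al.* [2] recently measured it in a two-dimensional (2D) Bose gas. They fitted the momentum distribution by $n_k\propto n_0k^{-\gamma}$ and found $\gamma=2.7(1)$ and $n_0\propto(\hbar\epsilon/\zeta^2)^b$, with $b=0.47(5)$.

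The usual Kolmogorov–Zakharov theory [3] cannot supply this EOS, because in 2D its cascade spectrum $k^{-2}$ is an equilibrium one [4]. Logarithmic modifications have been obtained from nonlocal [5,6] and differential [7] approximations. Most recently, Zhu *et al.* [8] expanded the four-wave collision integral on a logarithmic ansatz and found $n_k\propto\epsilon^{1/3}k^{-2}\ln^{1/3}(k_D/k)$ for a gas without a condensate. They left open the case of 2D Bogoliubov waves, which is the one that arises when a condensate is weakly driven. Its 3D counterpart is treated in Ref. [9].

In this Letter, we solve the 2D Bogoliubov case. We show that the kinetic equation enforces the EOS

$$
n_k\simeq \frac{C_B}{k^2}\sqrt{\frac{\hbar\epsilon}{\zeta^2}\ln\frac{k_D}{k}},\qquad C_B=\sqrt{\frac{2}{\pi^3(16\ln 2-\pi^2)}}\approx0.230, \tag{1}
$$

where $n_k$ and $\epsilon$ are normalized per particle, and we bound the error. This fixes the exponent $b$, the prefactor and the spectral shape. It also shows that the amplitude depends on $k_D$ even when the flux does not.

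We consider a condensate of fixed density $n$, atom mass $m$ and dimensionless coupling $\tilde g$. Let $\zeta=\hbar^2\tilde gn/m$ and $k_\xi=\sqrt{\tilde gn}$. Excitations have energy $E=\sqrt{e(e+2\zeta)}$, with $e=\hbar^2k^2/2m$, and are lost above $E_D=E(k_D)$. We write $x=E/E_D$ and cut the spectrum off at the energy $E_L=\delta E_D$ of the lowest mode of the box. The occupation number $f(x,t)$ vanishes outside $[\delta,1]$.

The kinetic equation for Beliaev and Landau processes [9,10] states that, for every bounded test function $\varphi$ vanishing above $x=1$,

$$
\frac{d}{dt}\int\rho\,\varphi f\,dx=\int S\varphi\,dx+\iint W\,\big[f_1f_2-f_3(f_1+f_2+q)\big]\,\Delta\varphi\;dx\,dy. \tag{2}
$$

Subscripts $1,2,3$ denote values at $x,\,y,\,x+y$, and $\Delta\varphi=\varphi_3-\varphi_1-\varphi_2$. We take $q=1$ for the quantum gas and $q=0$ for classical waves. The density of states is $\rho=de/dE$.

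The drive is any bounded, time-independent $S\ge0$ supported in $[\delta,\lambda\delta]$, with $4\le\lambda\le1/\delta$. It injects energy at the rate

$$
P=\int xS\,dx=\frac{2\pi^2\hbar\epsilon}{(\tilde gE_D)^2}>0.
$$

The kernel is $W=w(x,y)/\sqrt{xy}$ for $x,y\ge\delta$, and zero otherwise. In Appendix A we derive $w$ and the normalization of $P$, and show that for $x\ge y\ge\delta$

$$
\rho\asymp w\asymp1,\qquad |1-\rho(x)|\lesssim\frac\delta x,\qquad |1-w|+|x\,\partial_xw|\lesssim\frac\delta y. \tag{3}
$$

Throughout, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and those called $C$, depend only on $\zeta/E_L$ and $\lambda$.

We allow any initial $f$ that is bounded and bounded away from zero on $[\delta,1]$. Equation (2) then has a unique positive solution for all times (Appendix A). Let $\langle\cdot\rangle$ denote the average over the time interval $[0,t]$, and let $T(x)=xf(x)$ be the energy per mode. For a scale $z$ we write $\ell=\ln(1/z)$.

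**Theorem.** *Let $K=\pi(16\ln2-\pi^2)$, and set*

$$
T_*=\sqrt{2P\ell/K},\qquad R_0=(\sqrt P+q)\big(1+\sqrt{\ell\delta/z}\,\big).
$$

*For every solution, all sufficiently large $t$, and all $\lambda\delta\le z\le1/4$,*

$$
\int_z^{4z}\big|\langle T\rangle-T_*\big|\,\frac{dx}x\lesssim R_0, \tag{4}
$$

$$
\Big\langle\int_z^{4z}|T-T_*|\,\frac{dx}x\Big\rangle\lesssim R_0+\sqrt{R_0T_*}. \tag{5}
$$

For $k\gg k_\xi$ we have $n_k\simeq f/(4\pi^2n)$ and $\ell\simeq2\ln(k_D/k)$. Equation (4) therefore gives Eq. (1), in the mean over any octave of $k$, with a relative error of order

$$
\big(1+q/\sqrt P\big)\left[\ln^{-1/2}(k_D/k)+k_\xi/k\right].
$$

For the quantum gas, a small error thus requires $P\ell\gg1$.

We prove the theorem using three lemmas from the End Matter. As in the entropy method for hydrodynamic limits [11], we first establish local equilibrium, here in scale rather than in space, and then compute the current. Terms that vanish as $t\to\infty$ are absorbed into our bounds.

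*Local equilibrium.* Define

$$
M(z)=\int_z^{4z}T\,\frac{dx}x,\qquad \sigma(z)=\min_c\int_z^{4z}|T-c|\,\frac{dx}x,\qquad \nu=\frac{\sigma^2}{M},
$$

with $\nu=0$ if $M=0$. Let $c(z)$ be a minimizer. Then $\nu\le\sigma\le M$ and $0\le c\lesssim M$. Since neighboring windows overlap,

$$
|c(2z)-c(z)|+|M(2z)-M(z)|\lesssim\sigma(z)+\sigma(2z). \tag{6}
$$

We first express all errors through the finite number

$$
\Lambda=\max\Big\{\sqrt P+q,\ \sup_{z\le1}\frac{\langle M(z)\rangle}{\sqrt{1+\ell}}\Big\},
$$

and show at the end that $\Lambda\lesssim\sqrt P+q$.

With $u=1/f$, the classical entropy production below $z$ is

$$
\mathcal D(z)=\iint_{x+y\le z}Wf_1f_2f_3\,(\Delta u)^2\,dx\,dy.
$$

We bound it by an analogue of Caccioppoli's inequality. For $z\le1/2$, let $\chi=\min\{1,\ell^{-1}\ln(1/x)\}$ for $x\le1$, and $\chi=0$ above. Take $\varphi=\chi^2u$ on $[\delta,1]$ in Eq. (2). For $x+y\le1$, expanding both sides verifies the identity

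$$
\begin{aligned}
[f_1f_2-f_3(f_1+f_2)]\,\Delta(\chi^2u)={}&f_1f_2f_3[\Delta(\chi u)]^2+f_3(\chi_1-\chi_2)^2\\
&-f_1(\chi_2-\chi_3)^2-f_2(\chi_1-\chi_3)^2.
\end{aligned}
$$

For $x+y>1$, the left side equals the last two terms.

The quantum term obeys $-qf_3\Delta(\chi^2u)\ge-q\chi_3^2$, and $\iint W\chi_3^2\lesssim\int\chi^2dx\lesssim\ell^{-2}$. The drive term is nonnegative. The left side of Eq. (2) is the derivative of $\int\rho\chi^2\ln f\,dx$. By Jensen's inequality this integral is at most $O(\ln t)$, because the energy grows at most linearly. Finally,

$$
\int W(\chi_2-\chi_3)^2dy\lesssim\frac1{\ell^2}\int_{y>(z-x)_+}\frac{\ln^2(1+x/y)}{\sqrt{xy}}\,dy\lesssim\frac{\min\{1,(x/z)^{3/2}\}}{\ell^2}.
$$

Averaging in time and summing over octaves gives

$$
\langle\mathcal D(z)\rangle\lesssim\frac1{\ell^2}\Big[q+\int\langle f\rangle\min\{1,(x/z)^{3/2}\}\,dx\Big]\lesssim\frac{\Lambda}{\sqrt\ell}. \tag{7}
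$$

**Lemma 1.** *For $4\delta\le z\le1/16$, $\nu(z)$ is at most a constant times the entropy production of the triads with $x,y\ge z/4$ and $x+y\le8z$.*

Each triad is counted only for a bounded range of $\ln z$. Equation (7) and the inequality $\langle\sigma\rangle^2\le\langle M\rangle\langle\nu\rangle$ therefore give

$$
\int_{4\delta}^\infty\langle\nu\rangle\frac{dz}z\lesssim\Lambda,\qquad \langle\sigma(z)\rangle\lesssim\Lambda\quad(z\ge4\delta). \tag{8}
$$

For $z>1/16$ we have used only $\nu\le\sigma\le M$.

*The flux.* Fix a smooth positive $\Phi$ with $\Phi(v)=v$ for $v\le1$ and $\Phi(v)=v^{-1/4}$ for $v\ge2$. Let $Z=\int\Phi\,dv/v$. Define a coarse-grained temperature and two error sums,

$$
\Theta(z)=\frac1Z\int\Phi(x/z)\,\rho T\,\frac{dx}x,\qquad \tilde\sigma(z)=\sum_{j\in\mathbb Z}\Phi(2^j)\sigma(2^jz),\qquad\tilde\nu(z)=\sum_{j\in\mathbb Z}\Phi(2^j)\nu(2^jz).
$$

We have $\Theta\asymp\sum_j\Phi(2^j)M(2^jz)$, so $\tilde\sigma\lesssim\Theta$ and $\langle\Theta\rangle\lesssim\Lambda\sqrt{1+\ell}$. The weights $\Phi(2^j)$ decay geometrically in both directions. Equation (6) and the Cauchy–Schwarz inequality then give

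$$
\int\Phi(x/z)\,|T-c(z)|\,\frac{dx}x\lesssim\tilde\sigma,\qquad\tilde\sigma^2\lesssim\Theta\,\tilde\nu. \tag{9}
$$

Windows starting below $4\delta$ contribute $O\big(\Lambda(\delta/z)\sqrt{\ln(1/\delta)}\big)$ to $\langle\tilde\sigma\rangle$ and $\langle\tilde\nu\rangle$. Together with Eq. (8), this yields, for $\delta\le z\le1$,

$$
\langle\tilde\sigma\rangle+\sqrt{\delta/z}\,\langle\Theta\rangle+\int_z^1\Big\langle\tilde\nu+\sqrt{\delta/z'}\,\Theta\Big\rangle\frac{dz'}{z'}\lesssim R\equiv\Lambda\big(1+\sqrt{\ell\delta/z}\,\big). \tag{10}
$$

**Lemma 2.** *For $\lambda\delta\le z\le1$ there is a linear average $\tilde\Theta(z)$ of $T$ such that*

$$
|\tilde\Theta-\Theta|+|c-\Theta|\lesssim\tilde\sigma+\sqrt{\delta/z}\,\Theta,\qquad|\partial_\ell\tilde\Theta|\lesssim\tilde\sigma,
$$

$$
Zz\,\partial_t\Theta=P-K\Theta\,\partial_\ell\tilde\Theta+O\big(\Theta\tilde\nu+\sqrt{\delta/z}\,\Theta^2+qz\Theta+zP_{\rm out}\big). \tag{11}
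$$

*Here $P_{\rm out}\ge0$ is the rate of energy loss at the cutoff.*

Equation (11) is Fourier's law along the $\ell$ axis, with conductivity $K\Theta$. Energy conservation gives $\langle P_{\rm out}\rangle\le P+o(1)$.

*The equation of state.* We have controlled only first moments in time, so rare bursts could still dominate the quadratic terms in Eq. (11). We therefore divide by $\max(\Theta,A)$ before averaging, where $A\ge\sqrt P$ is a constant. The left side becomes the time derivative of a quantity that is $O(\ln t)$, and averages to zero.

Let $G(\theta)=0$ for $\theta\le0$, and

$$
G(\theta)=\theta-\frac A2+\frac{(A-\theta)_+^2}{2A}\qquad(\theta\ge0).
$$

Then $G'(\Theta)=\Theta/\max(\Theta,A)$ and $0\le G'\le1$. Considering $\Theta\le2A$ and $\Theta>2A$ separately gives

$$
|G'(\Theta)-G'(\tilde\Theta)|\le2|\Theta-\tilde\Theta|/\Theta.
$$

Replacing $G'(\Theta)\,\partial_\ell\tilde\Theta$ by $\partial_\ell G(\tilde\Theta)$ thus costs $O(\tilde\nu+\sqrt{\delta/z}\,\Theta)$. We average in time and integrate from $\ell=0$, where $\langle|\tilde\Theta|\rangle\lesssim\Lambda$. By Eq. (10),

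$$
\langle G(\Theta)\rangle=Y(\ell)+O(R),\qquad Y(\ell)=\frac PK\int_0^\ell\Big\langle\frac1{\max(\Theta,A)}\Big\rangle d\ell'. \tag{12}
$$

For an upper bound at a given $z$, choose $A=\max(T_*,\sqrt P)$. Then $Y\le A/2$, so

$$
\langle\Theta\rangle+\frac{\langle(A-\Theta)_+^2\rangle}{2A}\le T_*+O(R). \tag{13}
$$

For a lower bound, choose $A=\sqrt P$ and hold $R$ at its value at $z$. Since $R$ increases with $\ell$, Eq. (12) gives $\langle\max(\Theta,A)\rangle\le Y(\ell')+CR$ for all $\ell'\le\ell$. By Jensen's inequality,

$$
\frac{dY}{d\ell'}\ge\frac{P}{K(Y+CR)},\qquad\text{so}\qquad(Y+CR)^2\ge\frac{2P\ell}K.
$$

Hence $\langle\Theta\rangle\ge\langle G(\Theta)\rangle\ge T_*-O(R)$.

The two bounds give $\langle\Theta\rangle=T_*+O(R)$. Equation (13) then bounds $\langle(A-\Theta)_+^2\rangle$ by $O(AR)$, and so $\langle|\Theta-T_*|\rangle\lesssim R+\sqrt{RT_*}$. Since $\langle\sigma\rangle+\langle|c-\Theta|\rangle\lesssim R$, Eqs. (4) and (5) follow for all $\lambda\delta\le z\le1$, with $R$ in place of $R_0$.

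*Closing the estimate.* It remains to bound $\Lambda$, for which we need control of the two ends of the spectrum.

**Lemma 3.** *There is a constant $p$ such that*

$$
\Big\langle\int x^pf\,dx\Big\rangle\lesssim\sqrt P+q,\qquad \Big\langle\int_\delta^{4\delta}f\,dx\Big\rangle\lesssim\sqrt P+q+\Big\langle\int_{4\delta}^1(\delta/x)^{1/4}f\,dx\Big\rangle.
$$

For any $N\ge\lambda$ and all $z\le1$, we now have

$$
\frac{\langle M(z)\rangle}{\sqrt{1+\ell}}\le C\Big[\sqrt P+q+\frac\Lambda{\sqrt N}+\frac{\Lambda\ln N}{\sqrt{1+\ell}}\Big]. \tag{14}
$$

For $z\ge N\delta$ this follows from $\langle M\rangle\lesssim T_*+R$. Applying Eqs. (6) and (8) across $O(\ln N)$ octaves extends it to $z\ge4\delta$. The second bound of Lemma 3 extends it to $z<4\delta$.

Choose the constants $N$ and then $\ell_0$ so that the last two terms of Eq. (14) contribute at most $\Lambda/2$ for $\ell\ge\ell_0$. For $\ell\le\ell_0$, the first bound of Lemma 3 gives $\langle M\rangle\lesssim\sqrt P+q$. Thus $\Lambda\le C(\sqrt P+q)+\Lambda/2$, and $R\lesssim R_0$. This proves the theorem. ∎

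The theorem establishes, within kinetic theory, the history independence tested in Ref. [2]. Two gases with the same parameters and flux have the same averaged spectrum up to $O(R_0)$, however they were prepared. Equation (5) adds that temporal fluctuations are relatively small whenever $R_0\ll T_*$. Every admissible steady state obeys Eq. (4) without averaging.

The theorem also limits the scope of a power-law EOS. For classical waves at fixed flux and fixed large $k/k_\xi$, the amplitude grows as $\sqrt{\ln k_D}$. No exponent $\gamma>2$ can persist over an arbitrarily long inertial range.

Over a short range, however, Eq. (1) resembles a power law with $\gamma=2+1/[2\ln(k_D/k)]$. Reference [2] has $k_D\approx5.3\,\mu\mathrm m^{-1}$ and extracts $n_0$ between $2$ and $4\,\mu\mathrm m^{-1}$. At the geometric center of this window the formula gives $\gamma\approx2.8$. Both this value and $b=1/2$ agree with the measurements. The comparison is only indicative, because $\ln(k_D/k)$ is not large there and we have not evaluated the constant in Eq. (4).

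Parts of Eq. (1) were anticipated by earlier work. The exponent $b=1/2$ is the usual three-wave scaling [3]. Malkin's spectrum [5] reduces to the square root of a logarithm when almost all particles lie below $k$, and Falkovich and Vladimirova [6] noted that this shape fits their simulations. The integral defining $K$ was evaluated in Ref. [8], where it multiplies the infrared divergence of the four-wave problem.

Those calculations construct candidate stationary spectra. Here the law is derived for the full Bogoliubov kernel, including quantum statistics, and the dynamics is proved to select it. Such control is needed because near-thermal "warm" cascades [7,12] are usually obtained from local approximations, which can fail qualitatively [13].

Our starting point is Eq. (2), which presumes weak, isotropic waves on a weakly depleted condensate. It omits vortices and four-wave collisions. By Eq. (1), the inertial range holds a small fraction of the atoms when $(\hbar\epsilon/\zeta^2)\ln^3(k_D/k_\xi)\ll1$. A natural next step is to extend the entropy argument to four-wave collisions, and so follow the crossover to $b=1/3$ as the condensate is depleted. Experimentally, $(k^2n_k)^2\zeta^2/(\hbar\epsilon)$ plotted against $\ln(k_D/k)$ should have the asymptotic slope $C_B^2\approx0.053$.

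## End Matter

### Appendix A: The kinetic equation

Write the field as $\sqrt n+X+iX'$ and let $g=\hbar^2\tilde g/m$. The cubic Hamiltonian is $2g\sqrt n\int X(X^2+X'^2)$. With $s=e/E$, the Bogoliubov transformation is

$$
X_{\mathbf k}=\frac{\sqrt s}2\,(a_{\mathbf k}+a^\dagger_{-\mathbf k}),\qquad X'_{\mathbf k}=\frac{a_{\mathbf k}-a^\dagger_{-\mathbf k}}{2i\sqrt s}.
$$

The amplitude for $1+2\leftrightarrow3$ is therefore

$$
\frac{g\sqrt n}{2}\,\frac{3s_1s_2s_3+s_1+s_2-s_3}{\sqrt{s_1s_2s_3}}.
$$

We apply the golden rule, with a factor $1/2$ for identical excitations. Integrating the energy delta function over directions turns $d^2k_1d^2k_2$ into $4\pi m\rho_3\,dk_1dk_2/(\hbar^2\sin\vartheta)$, where $\vartheta$ is the resonant angle between $\mathbf k_1$ and $\mathbf k_2$. Also, $dk=\hbar^{-1}\rho\sqrt{m/(2sE)}\,dE$. The net rate of mergers per unit area is then

$$
\frac{\tilde g^2n}{2\pi^2\hbar}\,\frac{w\,dE_1dE_2}{\sqrt{E_1E_2}}\,\big[f_1f_2-f_3(f_1+f_2+q)\big],
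$$

with

$$
w=\frac{(3s_1s_2s_3+s_1+s_2-s_3)^2}{16\,s_1s_2s_3}\,\frac{\rho_1\rho_2\rho_3}{\sqrt{s_1s_2}\,\sin\vartheta}.
$$

There are $m\rho\,dE/(2\pi\hbar^2)$ modes per unit area. Measuring time in units of $\pi m/(\hbar\tilde g^2n)$ gives Eq. (2) and the stated value of $P$.

To prove Eq. (3), set $\alpha_i=\zeta/E_i$. Then $s_i=\sqrt{1+\alpha_i^2}-\alpha_i$ and $\rho_i=(1+\alpha_i^2)^{-1/2}$. Moreover $e_i=E_i-\zeta\eta_i$, with $\eta_i=2s_i/(1+s_i)$. The cosine rule gives

$$
\cos^2\vartheta=\frac{\alpha_1\alpha_2(\eta_1+\eta_2-\eta_3)^2}{4s_1s_2}.
$$

The resonant triples $(\alpha_1,\alpha_2,\alpha_3)$ with $0\le\alpha_1,\alpha_2\le\zeta/E_L$ form a compact set. On it $\cos^2\vartheta<1$. This is clear if $\alpha_1\alpha_2=0$. Otherwise it follows from $\max(k_1,k_2)<k_3<k_1+k_2$, which holds because $E(k)$ is increasing and strictly convex. Also $s_3\le s_1+s_2$, because $s/E$ decreases with $E$.

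Hence $w$ is a smooth positive function of the $\alpha_i$ near this set, and it equals 1 at the origin. Since $|x\,\partial_x\alpha_i|\le\alpha_i$, Eq. (3) follows.

For fixed $\delta$ the kernel is bounded, so Eq. (2) is locally well posed in $L^\infty$. Up to a $\delta$-dependent factor, its loss rate is at most $1+\|f\|_1$, and its nonnegative collisional gain is at most $(1+\|f\|_1)\|f\|_\infty$. The energy, and hence $\|f\|_1$, grows at most linearly. Gronwall's inequality gives global existence and positivity.

For a test function that does not vanish above 1, Eq. (2) becomes

$$
\begin{aligned}
\frac d{dt}\int\rho\varphi f={}&\int S\varphi+\iint_{y<x}H_\varphi\,f(x)f(y)\\
&-q\iint Wf_3\Delta\varphi-\iint_{x+y>1}Wf_1f_2\varphi_3,
\end{aligned}\tag{A1}
$$

where a shift of variables gives

$$
H_\varphi(x,y)=2\big[(W\Delta\varphi)(x,y)-(W\Delta\varphi)(x-y,y)\big].
$$

For $\varphi=x$, the last integral in Eq. (A1) is $P_{\rm out}$.

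### Appendix B: Proof of Lemma 1

Rescale $x$ at fixed $T$ so that $z=4$. Then $W\asymp1$ on the triads concerned. We must show that $\sigma^2\lesssim MD$, where

$$
D=\iint_{x,y\ge1,\ x+y\le32}\frac{(u_3-u_1-u_2)^2}{u_1u_2u_3}\,dx\,dy.
$$

Both sides are homogeneous of degree two in $f$. We normalize $f$ so that, within $[1,3]$, the set $\{u>1\}$ has measure at most $1/10$ and the set $\{u\ge1\}$ has measure at least $1/10$.

*Large $f$.* Let $r\in[4,32]$ satisfy $f(r)\ge2$, and let $x\in[1,3]$ satisfy $u(x)\ge1$. For $y=r-x$, the integrand is at least $f(r)(u_1+u_2)^2/(4u_1u_2)\ge f(r)$. Thus

$$
\int_{[4,32]\cap\{f\ge2\}}f\,dr\le10D. \tag{B1}
$$

In particular $M\lesssim1+D$. If $D$ exceeds a small fixed constant, then $\sigma\le M\lesssim D$ and we are done. From now on $D$ is small.

*Small $f$.* Suppose that $u\le U$ on $[1,j]$ outside a set of measure at most $1/5$. This holds for $j=3$ with $U=1$. For each $r\in[j,j+1]$, the points $x\in[1,2]$ with $u(x)\le U$ and $u(r-x)\le U$ have measure at least $3/5$. If $u(r)>4U$, the integrand there is at least $1/U$. Such $r$ therefore have measure at most $5UD/3$.

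Repeating this up to $j=31$ shows that $u\le C$ on $[3,32]$ outside a set of measure $O(D)$. In particular $M\gtrsim1$.

*Linearity.* Let $\bar u$ be $u$ truncated to the range $[1/2,C]$. On $[4,32]$ it differs from $u$ on a set of measure $O(D)$. By Eq. (B1) and the Cauchy–Schwarz inequality,

$$
\int_4^{32}|f-1/\bar u|\,dx\lesssim D,\qquad\iint_{x,y\ge4,\ x+y\le32}|\Delta\bar u|\lesssim\sqrt D. \tag{B2}
$$

So $\bar u$ nearly solves Cauchy's functional equation, and we use the standard smoothing argument. Take a smooth $\omega$ supported in $(4,5)$ with unit integral, and let $V(x)=\int\omega(y)\bar u(x+y)\,dy$. Then

$$
V-\bar u=\int\omega\bar u\,dy+\int\omega\,\Delta\bar u\,dy,\qquad V'=-\int\omega'\bar u\,dy-\int\omega'\Delta\bar u\,dy.
$$

Both are constant up to $O(\sqrt D)$ in $L^1[4,16]$. Hence $\bar u=\beta x+\beta_0+O(\sqrt D)$ in that norm. Inserting this into Eq. (B2) for $x,y\in[4,8]$ gives $|\beta_0|\lesssim\sqrt D$. Since $\bar u\asymp1$, we have $\beta\asymp1$. Therefore

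$$
\sigma\le\int_4^{16}\Big|f-\frac1{\beta x}\Big|\,dx\lesssim\sqrt D\lesssim\sqrt{MD}.\qquad∎
$$

### Appendix C: Proof of Lemma 2

Take $\varphi=z\Phi(x/z)$ in Eq. (A1). The left side is $Zz\,\partial_t\Theta$, the drive term is $P$, and the last term is $O(zP_{\rm out})$.

We have $\Delta\varphi=0$ for $x+y\le z$. In general $|\Delta\varphi|\lesssim z\Phi(\mu/z)$, where $\mu$ is the smaller argument. The quantum term is therefore at most a constant times

$$
qz\int_{r>z}f(r)\int_0^{r/2}\frac{(z/\mu)^{1/4}}{\sqrt{r\mu}}\,d\mu\,dr\lesssim qz\Theta.
$$

Let $H^0_\varphi$ be $H_\varphi$ with $W$ replaced by $W^0=(xy)^{-1/2}$ on all of $(0,\infty)^2$. We claim that

$$
|H^0_\varphi|\lesssim\Phi(x/z)\Phi(y/z),\qquad|H_\varphi-H_\varphi^0|\lesssim\sqrt{\delta/z}\;\Phi(x/z)\Phi(y/z), \tag{C1}
$$

the second for $y\ge\delta$. To check this, rescale to $z=1$. Both kernels vanish unless $x\ge1/2$.

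For $y\le x/2$, write $H^0_\varphi=2\int_{x-y}^x\partial_\xi(W^0\Delta\varphi)(\xi,y)\,d\xi$. On this range $|\Delta\varphi|+x|\partial_\xi\Delta\varphi|\lesssim\Phi(y)$, so $|H^0_\varphi|\lesssim y^{1/2}x^{-3/2}\Phi(y)$. By Eq. (3), the difference $H_\varphi-H^0_\varphi$ carries an extra factor $\delta/y\le\sqrt{\delta/y}$.

For $y>x/2$, each of the two terms of $H^0_\varphi$ is $O(x^{-1/2}\min\{1,\mu^{1/2}\})$, with $\mu=y$ or $\mu=x-y$. The difference carries an extra factor $\min\{1,\delta/\mu\}$. Since $x^{-1/2}\asymp\Phi(x)\Phi(y)$ here, Eq. (C1) follows.

Let $\mathcal B$ be the symmetric bilinear form with

$$
\mathcal B(T,T)=\iint_{y<x}H^0_\varphi\,T(x)T(y)\,\frac{dx\,dy}{xy}.
$$

The term containing $H_\varphi$ in Eq. (A1) equals $\mathcal B(T,T)+O(\sqrt{\delta/z}\,\Theta^2)$. Detailed balance for $f=1/x$ gives $\mathcal B(1,1)=0$. Hence, by Eqs. (9) and (C1),

$$
\mathcal B(T,T)=2c\,\mathcal B(1,T)+O(\tilde\sigma^2),\qquad|\mathcal B(1,T)|\lesssim\tilde\sigma. \tag{C2}
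$$

By scale invariance, $2\mathcal B(1,\tau)=\int\kappa(x/z)\,\tau\,dx/x$ for a fixed function $\kappa$, with $|\kappa|\lesssim\Phi$ and $\int\kappa\,dv/v=0$. Undoing the shift of variables also gives

$$
2\mathcal B(1,\tau)=-\iint\frac{\Delta(x\tau)\,\Delta\varphi}{(xy)^{3/2}(x+y)}\,dx\,dy.
$$

For $\tau=1$ and $\tau=\ln x$, our bounds on $\Delta\varphi$ make every term absolutely convergent.

Take $\tau=\ln x$ and substitute $x=rv$, $y=r(1-v)$. Then $\Delta(x\ln x)=r\,h(v)$, where $h=-v\ln v-(1-v)\ln(1-v)$. Frullani's integral, applied to $\varphi(r)/r$, gives $\int\Delta\varphi\,dr/r^2=-h(v)$. In terms of the analytically continued Euler beta function $\mathrm B(a,a')$,

$$
\begin{aligned}
\int\kappa\ln v\,\frac{dv}v&=\int_0^1\frac{h(v)^2\,dv}{[v(1-v)]^{3/2}}=2\,\partial_a^2\mathrm B(\tfrac32,-\tfrac12)+2\,\partial_a\partial_{a'}\mathrm B(\tfrac12,\tfrac12)\\
&=-2\pi\Big(4\ln^22-8\ln2+\frac{\pi^2}3\Big)+2\pi\Big(4\ln^22-\frac{\pi^2}6\Big)=K.
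\end{aligned}
$$

This agrees with the value of the same integral in Ref. [8].

Now define

$$
\Psi(v)=-\frac1K\int_0^v\kappa\,\frac{dv'}{v'},\qquad\tilde\Theta=\int\Psi(x/z)\,T\,\frac{dx}x.
$$

Then $|\Psi|\lesssim\Phi$, $\int\Psi\,dv/v=1$, and $2\mathcal B(1,T)=-K\partial_\ell\tilde\Theta$. Equation (9) gives $|\tilde\Theta-c|\lesssim\tilde\sigma$. Using also $|1-\rho|\lesssim\sqrt{\delta/x}$ gives $|\Theta-c|\lesssim\tilde\sigma+\sqrt{\delta/z}\,\Theta$. Replacing $c$ by $\Theta$ in Eq. (C2), and using $\tilde\sigma^2\lesssim\Theta\tilde\nu$, yields Eq. (11). ∎

### Appendix D: Proof of Lemma 3

We use convex test functions, a standard tool for wave kinetic equations [14]. For a sufficiently large constant $p$,

$$
H_{x^p}(x,y)\gtrsim y^{3/2}x^{p-5/2}\qquad(\delta\le y<x). \tag{D1}
$$

For $y\le x/2$, let $\xi\in[x-y,x]$, so that $\xi\ge y$. Then

$$
\Delta\varphi(\xi,y)\le p\int_\xi^{\xi+y}v^{p-1}dv\le\frac{2\xi}{p-1}\,\partial_\xi\Delta\varphi.
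$$

By Eq. (3), $|\xi\,\partial_\xi\ln W|\le C$. For large $p$ we therefore have $\partial_\xi(W\Delta\varphi)\gtrsim W\Delta\varphi/\xi\gtrsim y^{1/2}x^{p-5/2}$, and we integrate over $\xi$.

For $y>x/2$, the first term of $H_{x^p}$ is at least $C^{-1}[(3/2)^p-2]x^{p-1}$. The subtracted term is at most $Cp\,x^{p-1}$, with $C$ independent of $p$. This proves Eq. (D1).

*Upper end.* Let $M_p=\int x^pf\,dx$. On $[\delta,1]$, Eq. (D1) gives $H_{x^p}\gtrsim(xy)^p$. By Eq. (A1),

$$
\frac d{dt}\int\rho\,x^pf\,dx\ge C^{-1}M_p^2-CqM_p-2^pP_{\rm out}.
$$

The integral on the left is bounded by the energy, so the left side averages to at most $P+o(1)$. Hence $\langle M_p^2\rangle\lesssim P+q$, which gives the first bound.

*Lower end.* Let $\psi$ be smooth and positive on $[1,\infty)$, with $\psi=9^pv-v^p$ for $v\le8$ and $\psi=v^{-1/4}$ for $v\ge9$. Take $\varphi=\delta\,\psi(x/\delta)$.

For $y<x\le4\delta$ the linear part of $\psi$ drops out, and Eq. (D1) gives $H_\varphi\le-1/C$. Elsewhere, the argument for Eq. (C1) with $z=\delta$ gives $|H_\varphi|\lesssim(\delta^2/xy)^{1/4}$. Set

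$$
M_-=\int_\delta^{4\delta}f\,dx,\qquad M_+=\int_{4\delta}^1(\delta/x)^{1/4}f\,dx,\qquad Q=\int\rho\,\psi(x/\delta)f\,dx.
$$

Then $Q\asymp M_-+M_+$, so $Q^2\lesssim M_-^2+M_+Q$. The drive term is $O(P)$, the quantum term is $O(q\delta Q)$, and the loss at the cutoff is nonpositive. Equation (A1) thus gives

$$
\delta\,\frac{dQ}{dt}\le CP-C^{-1}Q^2+C(M_++q)\,Q.
$$

Divide by $Q+\sqrt P$, use $Q^2/(Q+\sqrt P)\ge Q-\sqrt P$, and average in time. The result is $\langle Q\rangle\lesssim\sqrt P+q+\langle M_+\rangle$, which gives the second bound. ∎

## References

[1] L. H. Dogra *et al.*, Nature **620**, 521 (2023).

[2] Y. Jiang, N. Maslov, A. Karailiev, C. Eigen, M. Gazo, and Z. Hadzibabic, Phys. Rev. Lett. **137**, 203401 (2026); arXiv:2602.06131.

[3] V. E. Zakharov, V. S. L'vov, and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, Berlin, 1992).

[4] S. Dyachenko, A. C. Newell, A. Pushkarev, and V. E. Zakharov, Physica D **57**, 96 (1992).

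[5] V. M. Malkin, Phys. Rev. Lett. **76**, 4524 (1996).

[6] G. Falkovich and N. Vladimirova, Phys. Rev. E **91**, 041201 (2015).

[7] J. Skipp, V. L'vov, and S. Nazarenko, Phys. Rev. A **102**, 043318 (2020).

[8] Y. Zhu, J. Laurie, G. Krstulovic, and S. Nazarenko, arXiv:2611.33944.

[9] Y. Zhu, G. Krstulovic, and S. Nazarenko, arXiv:2408.15163.

[10] M. Imamović-Tomasović and A. Griffin, arXiv:cond-mat/0010107.

[11] M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[12] C. Connaughton and S. Nazarenko, Phys. Rev. Lett. **92**, 044501 (2004).

[13] B. Y. Israeli and G. Falkovich, arXiv:2609.19432.

[14] M. Escobedo and J. J. L. Velázquez, Mem. Amer. Math. Soc. **238**, no. 1124 (2015).
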